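\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\gs}{\sigma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mn}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Linear entropy loss in the problem of\\ Leighton and Moitra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor of 2, how much entropy a random permutation must lose when all of its pairwise comparisons are biased.

\mn
\textbf{Theorem.}
If $T$ is a tournament on $[n]$ and a random permutation $\gs$ of $[n]$ has
$\pr(\gs(u)<\gs(v))\ge 1/2+\eps$ for all arcs $uv$ of $T$, then the entropy of $\gs$ is at most $(1-\eps)\log n!+O(n)$.

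\mn
Acan, Devlin and Kahn, settling a conjecture of Leighton and Moitra, had obtained a relative loss of $\exp[-\eps^{-O(1)}]$. For transitive $T$, and for every $T$ if the probabilities are at most $1/2+3\eps$, we prove the bound $(1-2\eps)\log n!+O(n)$, in which $2\eps$ is optimal.
\end{abstract}

\section{Introduction}\label{Intro}

Throughout, logarithms and the entropy $H(\cdot)$ are to base $e$, and $0<\eps\le 1/2$. Our main result says that a bias of $\eps$ on every pair costs a random permutation, asymptotically, at least an $\eps$-fraction of the available entropy.

\begin{thm}\label{Tmain}
Suppose that $T$ is a tournament on $[n]$ and that $\gs$ is a random permutation of $[n]$ with
\begin{equation}\label{hyp}
\pr(\gs(u)<\gs(v))\ge 1/2+\eps\quad\text{for all arcs $uv$ of $T$.}
\end{equation}
Then
\[
H(\gs)\le (1-\eps)\log n!+11n.
\]
\end{thm}

Leighton and Moitra \cite{LM} conjectured that \eqref{hyp} forces $H(\gs)\le(1-\vt)\log n!$ for some $\vt=\vt_\eps>0$, and proved this for transitive $T$ with $\vt$ of order $\eps^4$. Acan, Devlin and Kahn \cite{ADK} proved the conjecture, with $\vt=\exp[-\eps^{-O(1)}]$, and raised the value for transitive $T$ to $\eps^2/8-o(1)$. We know of no later improvement of either bound. (The question grew out of the sorting of posets. In that setting Aires \cite{Aires} has recently proved the Kahn--Saks conjecture on balanced pairs. His results concern uniform linear extensions, whereas here the law of $\gs$ is arbitrary.)

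In the other direction, let $\gs$ be the identity with probability $2\eps$ and uniform otherwise. Then \eqref{hyp} holds with equality for $T=\{uv:u<v\}$, and concavity of entropy gives
\begin{equation}\label{example}
H(\gs)\ge(1-2\eps)\log n!.
\end{equation}
So the coefficient $\eps$ in Theorem~\ref{Tmain} is within a factor 2 of the best possible. The barrier $2\eps$ was noted in \cite[Claim 4.14]{LM}, and \cite{ADK} suggests that it should be near the truth. We show that it is exactly right in two cases, the second of which puts no restriction on $T$.

\begin{thm}\label{Tsharp}
In the situation of Theorem~\ref{Tmain}, assume that either
\begin{itemize}
\item[\rm(a)] $T$ is transitive, or
\item[\rm(b)] the probabilities in \eqref{hyp} are all at most $1/2+3\eps$.
\end{itemize}
Then
\[
H(\gs)\le(1-2\eps)\log n!+11n.
\]
\end{thm}

\noindent
By \eqref{example}, this determines the maximum entropy in either case to within $11n$.

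We have not been able to decide whether $2\eps$ is correct in general. We can, however, show that this is equivalent to a question about matrices. Let
\[
\vt^*(\eps)=\liminf_{n\to\infty}\ \min\Big(1-\frac{H(\gs)}{\log n!}\Big),
\]
the minimum taken over $T$ and $\gs$ satisfying \eqref{hyp}. Thus $\eps\le\vt^*(\eps)\le2\eps$. Write $\|B\|_*$ for the trace norm (the sum of the singular values) of a matrix $B$. Call a real skew-symmetric matrix \emph{separated} if its off-diagonal entries have absolute value at least 1, and set
\[
\gamma=\inf\Big\{\frac{\|B\|_*}{m\log m}:\ m\ge2,\ B\text{ a separated $m\times m$ matrix}\Big\}.
\]

\begin{thm}\label{Tequiv}
We have $1/\pi\le\gamma\le2/\pi$ and
\[
\inf_{\eps}\frac{\vt^*(\eps)}{\eps}=\lim_{\eps\to0}\frac{\vt^*(\eps)}{\eps}=\pi\gamma .
\]
In particular, $\vt^*(\eps)=2\eps$ for all $\eps$ if and only if $\gamma=2/\pi$.
\end{thm}

Section~\ref{Prelim} collects the standard facts we use. Theorems~\ref{Tmain}, \ref{Tsharp} and \ref{Tequiv} are then proved in Sections~\ref{Proof}, \ref{Sharp} and \ref{Equiv} respectively. A comparison with the method of \cite{ADK} opens Section~\ref{Proof}.

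\section{Preliminaries}\label{Prelim}

\noindent\emph{Usage}

For a square matrix $M$, $M[A]$ is the principal submatrix indexed by $A$, and $\overline M$, $\re M$, $\im M$ are taken entrywise. The operator and Frobenius norms are $\|M\|$ and $\|M\|_F$. We abbreviate ``Hermitian positive semidefinite'' to \emph{psd}. The \emph{bias matrix} of a random permutation $\gs$ is the skew-symmetric matrix $B$ with
\[
B_{uv}=\E\sgn(\gs(v)-\gs(u)).
\]
Thus \eqref{hyp} says that $B_{uv}\ge2\eps$ for $uv\in T$, and it implies that each $B[A]/(2\eps)$ is separated.

\mn\emph{Matrices}

For real $m\times m$ matrices $M,W$ we have
\begin{equation}\label{norms}
\|M\|_*\le\sqrt m\,\|M\|_F,\qquad \sum_{u,v}M_{uv}W_{uv}\le\|M\|_*\|W\|.
\end{equation}
If $G$ is psd then so is $\overline G$, and $\im G=(G-\overline G)/(2\ii)$ gives
\begin{equation}\label{imG}
\|\im G\|_*\le\tr G.
\end{equation}
Conversely, let $B$ be real and skew-symmetric. The real matrix $R=(B^{\mathsf T}B)^{1/2}$ is the absolute value of the Hermitian matrix $\ii B$, so
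\begin{equation}\label{R}
R\pm\ii B\text{ are psd}\quad\text{and}\quad\tr R=\|B\|_*.
\end{equation}
We also use Schur's theorem that entrywise products of psd matrices are psd.

\mn\emph{Entropy}

For a probability density $f$ on a cube $[0,1]^k$, let $D(f)=\int f\log f\ge0$ be its relative entropy with respect to Lebesgue measure. For a random vector $X$ with density $f$ we also write $D(X)$. We use without comment the chain rule, convexity and data processing for relative entropy, and the inequality $D(X,Y)\ge D(X)+D(Y)$; see \cite{CT}. Pinsker's inequality says that $(\int|f-g|)^2\le2\int f\log(f/g)$ for densities $f,g$.

For a density $f$ on $[0,1]$ put $\hat f(j)=\int_0^1f(x)e^{2\pi\ii jx}\,dx$. The first Lebedev--Milin inequality \cite[Sec.\ 5.1]{Duren} says that every polynomial $p(z)=\sum_{j\ge1}c_jz^j$ satisfies
\[
\log\int_0^1\exp\big[2\re p(e^{2\pi\ii x})\big]\,dx\le\sum_j j|c_j|^2 .
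\]
We need its well-known dual form (see e.g.\ \cite{Blower}).

\begin{lemma}\label{LLM}
For any density $f$ on $[0,1]$, $\ \sum_{j\ge1}|\hat f(j)|^2/j\le D(f)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $D(f)\ge\int fh-\log\int e^h$ for bounded $h$. Take $h(x)=2\re p(e^{2\pi\ii x})$, where $p$ has coefficients $c_j=\overline{\hat f(j)}/j$ for $1\le j\le r$. This gives $D(f)\ge(2-1)\sum_{j\le r}|\hat f(j)|^2/j$, and $r$ is arbitrary.
\end{proof}

The link with comparisons is the sawtooth function
\[
\psi(t):=\sgn(t)-2t=\frac2\pi\sum_{j\ge1}\frac{\sin2\pi jt}{j}\qquad(|t|<1).
\]
Note that $|\psi|\le1$. The partial sums of the series are uniformly bounded, so for densities $f,g$ on $[0,1]$,
\begin{equation}\label{saw}
\iint\psi(y-x)f(x)g(y)\,dx\,dy=\frac2\pi\im\sum_{j\ge1}\frac{\overline{\hat f(j)}\,\hat g(j)}{j}.
\end{equation}

\section{Proof of Theorem~\ref{Tmain}}\label{Proof}

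\noindent\emph{Sketch and relation to earlier work}

The arguments of \cite{LM,ADK} find a nested family of bipartite pieces of $T$ and collect some entropy from each. For general $T$ the pieces come from a regularity lemma, which accounts for the exponentially small $\vt$ of \cite{ADK}. We replace this decomposition by a single quantity, the trace norm of the bias matrix, and prove two things about it:
\begin{itemize}
\item[(i)] a separated $m\times m$ matrix has trace norm at least $\pi^{-1}m\log m$;
\item[(ii)] if the principal submatrices of the bias matrix have large trace norm, then $\log n!-H(\gs)$ is proportionally large.
\end{itemize}
The dependence on $\eps$ is linear because norms are homogeneous.

The proof of (i) is a positivity argument in the style of Delsarte's linear programming bound \cite{DGS}, using a periodic version of an extremal function of Logan \cite{Logan}. For (ii) we view $\gs$ as the order of $n$ random points in $[0,1]$. If the points are independent, then \eqref{imG}, \eqref{saw} and Lemma~\ref{LLM} bound the trace norm, apart from a term of rank two, by $2/\pi$ times their relative entropy. In general we make the points nearly pairwise independent by conditioning on a random subset of them. This device, known as pinning or correlation rounding, is taken from \cite{Montanari,RT}.

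\medskip
Here are the precise versions of (i) and (ii).

\begin{lemma}\label{Lmatrix}
Let $B$ be a separated $m\times m$ matrix, and $k$ a positive integer with $|B_{uv}|\le2k+1$ for all $u,v$. Then
\[
\|B\|_*\ge\frac{k+1}{k}\cdot\frac{m\log m}{\pi}.
\]
In particular, every separated $m\times m$ matrix has trace norm at least $\pi^{-1}m\log m$.
\end{lemma}

\begin{lemma}\label{Lentropy}
Let $0<\vt\le1$, and let $\gs$ be a random permutation of $[n]$ whose bias matrix $B$ satisfies
\begin{equation}\label{tracehyp}
\frac\pi2\,\|B[A]\|_*\ge\vt|A|(\log|A|-1)\quad\text{for all nonempty }A\subseteq[n].
\end{equation}
Then
\begin{equation}\label{loss}
\log n!-H(\gs)\ge\vt n\big(\log(\vt^2n)-11\big),
\end{equation}
and consequently $H(\gs)\le(1-\vt)\log n!+11n$.
\end{lemma}

Under \eqref{hyp}, Lemma~\ref{Lmatrix} applied to $B[A]/(2\eps)$ gives \eqref{tracehyp} with $\vt=\eps$. So Theorem~\ref{Tmain} follows from the two lemmas, which we now prove.

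\begin{proof}[Proof of Lemma~\ref{Lmatrix}]
Set $\phi=\pi/(k+1)$ and $s_j=\sin j\phi$. Since $s_0=s_{k+1}=0$, $s_1=s_k$ and $s_{j-1}+s_{j+1}=2s_j\cos\phi$, we have
\[
2(\cos x-\cos\phi)\sum_{j=1}^ks_j\cos jx=s_1\big(1+\cos(k+1)x\big)\ge0 .
\]
Hence the sum on the left is nonpositive for $\phi<|x|<2\pi-\phi$, and by continuity also at the endpoints. Let $p_j=s_j/(s_1+\dots+s_k)>0$ for $j\in[k]$, and
\[
g(y)=\sum_{j=1}^kp_j\cos(j\phi y).
\]
Then $g(0)=1$, and $g(y)\le0$ for $1\le|y|\le2k+1$.

Take $R$ as in \eqref{R} and put $\lambda=k\phi$. For $j\in[k]$ the matrix $M=\lambda R+\ii j\phi B$ is a nonnegative combination of $R+\ii B$ and $R-\ii B$, so is psd. By Schur's theorem, so is the matrix with entries
\[
e^{M_{uv}}-1=\sum_{r\ge1}(M_{uv})^r/r!.
\]
Taking real parts and averaging over $j$ with weights $p_j$, we find that the matrix with entries $e^{\lambda R_{uv}}g(B_{uv})-1$ is psd. Evaluate its quadratic form at $w_u=e^{-\lambda R_{uu}}$. Since $g(B_{uv})\le0$ for $u\ne v$,
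\[
\Big(\sum_uw_u\Big)^2\le\sum_{u,v}w_uw_ve^{\lambda R_{uv}}g(B_{uv})\le\sum_uw_u^2e^{\lambda R_{uu}}=\sum_uw_u .
\]
Thus $\sum w_u\le1$. On the other hand, convexity gives $\sum w_u\ge m\exp[-\lambda\tr R/m]$. Therefore $\|B\|_*=\tr R\ge\lambda^{-1}m\log m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lentropy}]
The last assertion follows from \eqref{loss}, since $n\log n\ge\log n!$ and $\vt(2\log(1/\vt)+11)\le11$ for $\vt\in(0,1]$.

Let $U_1<\dots<U_n$ be the order statistics of $n$ independent uniform points of $[0,1]$, chosen independently of $\gs$. Set $X_u=U_{\gs(u)}$, $X=(X_u)_{u\in[n]}$ and $X_S=(X_u)_{u\in S}$. On the simplex of points whose coordinates are ordered according to a permutation $\tau$, the density of $X$ is $n!\,\pr(\gs=\tau)$. Hence
\begin{equation}\label{DX}
D(X)=\log n!-H(\gs),
\end{equation}
and all the $D(X_S)$ are finite.

\mn\emph{Removing the linear term.}
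With $t_u=\E X_u$ and $\Psi_{uv}=\E\psi(X_v-X_u)$, we have
\[
B_{uv}=\Psi_{uv}+2(t_v-t_u).
\]
Cut $[0,1]$ into $\lceil1/\vt\rceil\le2/\vt$ intervals of length at most $\vt$, and partition $[n]$ into \emph{classes} according to the interval containing $t_u$. Let $A$ be an $m$-subset of a class, and $t$ the midpoint of the corresponding interval. Then $B[A]-\Psi[A]$ is the difference of the matrices $(2(t_v-t))_{u,v}$ and $(2(t_u-t))_{u,v}$. Each has rank at most one and entries bounded by $\vt$, hence trace norm at most $\vt m$. So \eqref{tracehyp} gives
\begin{equation}\label{Psi}
\frac\pi2\,\|\Psi[A]\|_*\ge\vt m(\log m-1-\pi)\ge\vt m(\log m-5).
\end{equation}

We will show that each class $V$, say of size $N\ge1$, satisfies
\begin{equation}\label{class}
D(X_V)\ge\vt N\big(\log(\vt N/2)-9\big).
\end{equation}
This is enough. Indeed, by convexity the class sizes $N_i$ satisfy $\sum N_i\log N_i\ge n\log(\vt n/2)$, so
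\[
D(X)\ge\sum_VD(X_V)\ge\vt n\big(\log(\vt^2n/4)-9\big),
\]
which with \eqref{DX} implies \eqref{loss}.

\mn\emph{Conditioning.}
Fix $V$. As \eqref{class} is trivial for $N=1$, assume $N\ge2$. Let $d_k$ be the average of $D(X_S)$ over the $k$-subsets $S$ of $V$, with $d_0=0$, and let $a_k=d_{k+1}-d_k$ for $0\le k<N$. For $u\notin S$, write $f_u^S$ for the (random) conditional density of $X_u$ given $X_S$. For distinct $u,v\notin S$ the chain rule gives
\begin{align*}
\E D(f_u^S)&=D(X_{S\cup\{u\}})-D(X_S),\\
I(X_u;X_v\mid X_S)&=D(X_{S\cup\{u,v\}})-D(X_{S\cup\{u\}})-D(X_{S\cup\{v\}})+D(X_S),
\end{align*}
where $I$ is conditional mutual information. Averaged over $k$-sets $S\subseteq V$ and distinct $u,v\in V\setminus S$, these nonnegative quantities become $a_k$ and $a_{k+1}-a_k$. Thus
\begin{equation}\label{mono}
0\le a_0\le a_1\le\dots\le a_{N-1}\quad\text{and}\quad D(X_V)=\sum_{k=0}^{N-1}a_k .
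\end{equation}
The main point is that, for integers $k\ge0$ and $m\ge2$ with $k+m\le N$,
\begin{equation}\label{key}
\vt(\log m-5)\le a_k+\sqrt{5m(a_{k+1}-a_k)}.
\end{equation}

To see this, fix disjoint $S,A\subseteq V$ of sizes $k$ and $m$. For $u,v\in A$ let
\[
P_{uv}=\E\iint\psi(y-x)f_u^S(x)f_v^S(y)\,dx\,dy .
\]
By \eqref{saw}, $P=(2/\pi)\im G$ for the psd matrix
\[
G_{uv}=\E\sum_{j\ge1}\frac1j\,\overline{\widehat{f^S_u}(j)}\,\widehat{f^S_v}(j).
\]
(Convergence follows from Lemma~\ref{LLM} and Cauchy--Schwarz.) So \eqref{imG} and Lemma~\ref{LLM} give
\[
\frac\pi2\,\|P\|_*\le\tr G\le\sum_{u\in A}\E D(f_u^S).
\]
Both $P$ and $\Psi[A]$ have zero diagonal. For $u\ne v$, since $|\psi|\le1$, the difference $|\Psi_{uv}-P_{uv}|$ is at most the expected $L^1$ distance between the conditional density of $(X_u,X_v)$ given $X_S$ and the product $f_u^S(x)f_v^S(y)$. By the inequalities of Pinsker and Jensen,
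\[
(\Psi_{uv}-P_{uv})^2\le2I(X_u;X_v\mid X_S).
\]
Combining these bounds with \eqref{Psi} and the first part of \eqref{norms}, we obtain
\[
\vt m(\log m-5)\le\sum_{u\in A}\E D(f_u^S)+\frac\pi2\Big(2m\sum_{u,v\in A,\ u\ne v}I(X_u;X_v\mid X_S)\Big)^{1/2}.
\]
Now average over $(S,A)$. By concavity of the square root, the right side averages to at most
\[
ma_k+\frac\pi2\big(2m^3(a_{k+1}-a_k)\big)^{1/2}.
\]
Since $\pi^2/2<5$, this proves \eqref{key}.

\mn\emph{Growth of $a_k$.}
We claim that
\begin{equation}\label{growth}
a_k\ge\vt\big(\log(\vt k)-8\big)\qquad\text{for }1\le k\le\lceil N/2\rceil .
\end{equation}
Suppose $k$ is the least index for which this fails. Since $a_k\ge0$, we have $\vt k>e^8$. In particular $k\ge2$, and minimality gives
\[
a_k-a_{k-1}<\vt\log\frac{k}{k-1}\le\frac{\vt}{k-1}.
\]
Let $m=\lfloor\vt(k-1)\rfloor$. Then $m\ge\vt k-2\ge\vt k/2\ge2$ and $(k-1)+m\le2(k-1)\le N$, while $m(a_k-a_{k-1})\le\vt^2$. So \eqref{key}, with $k-1$ in place of $k$, yields
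\[
a_k\ge a_{k-1}\ge\vt\big(\log(\vt k)-\log2-5-\sqrt5\,\big).
\]
As $\log2+5+\sqrt5<8$, this is a contradiction, and \eqref{growth} holds.

From \eqref{growth} and \eqref{mono} we get
\[
a_k\ge\vt\big(\log(\vt(k+1)/2)-8\big)\qquad\text{for }0\le k<N.
\]
(For $k=0$ the right side is negative. For $k\ge1$, use $\min\{k,\lceil N/2\rceil\}\ge(k+1)/2$.) Summing over $k$ and using $\log N!\ge N\log N-N$ gives \eqref{class}.
\end{proof}

\section{The sharp cases}\label{Sharp}

Lemma~\ref{Lentropy} loses nothing in the leading term, so for Theorem~\ref{Tsharp} we only need better bounds on the trace norm.

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
It suffices to verify \eqref{tracehyp} with $\vt=2\eps$. In case (b), the off-diagonal entries of $B[A]/(2\eps)$ have absolute value between 1 and 3, so this is Lemma~\ref{Lmatrix} with $k=1$.

In case (a) we use the standard test matrix for triangular sign patterns. Label the elements of $A$ by $1,\dots,m$ in the order given by $T$, so that $B_{uv}\ge2\eps$ for $u<v$. Let $W_{uv}=1/(v-u)$ for $u\ne v$, and $W_{uu}=0$. Hilbert's inequality, with Schur's constant, says that $\|W\|\le\pi$ (see \cite{MV}). Hence, by \eqref{norms},
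\[
\pi\|B[A]\|_*\ge2\sum_{u<v}\frac{B_{uv}}{v-u}\ge4\eps\sum_{d=1}^m\frac{m-d}{d}\ge4\eps m(\log m-1).\qedhere
\]
\end{proof}

\noindent\emph{Remarks.}
The full statement of Lemma~\ref{Lmatrix} interpolates between Theorems~\ref{Tmain} and~\ref{Tsharp}(b). If the probabilities in \eqref{hyp} are at most $1/2+(2k+1)\eps$, as is automatic for $\eps\ge1/(4k+2)$, then Lemma~\ref{Lentropy} applies with $\vt=(1+1/k)\eps$.

Also, \eqref{loss} allows $\eps$ to depend on $n$. Whenever $\eps=n^{-o(1)}$, the least possible value of $\log n!-H(\gs)$ is $(2+o(1))\eps n\log n$ in the cases of Theorem~\ref{Tsharp}, and is at least $(1-o(1))\eps n\log n$ in general.

\section{The remaining factor of two}\label{Equiv}

For Theorem~\ref{Tequiv} we reverse the argument, turning a separated matrix of small trace norm into a biased permutation of large entropy.

\begin{proof}[Proof of Theorem~\ref{Tequiv}]
Lemma~\ref{Lmatrix} gives $\gamma\ge1/\pi$. By the definition of $\gamma$, \eqref{hyp} implies \eqref{tracehyp} with $\vt=\pi\gamma\eps$. So Lemma~\ref{Lentropy} gives $\vt^*(\eps)\ge\pi\gamma\eps$ provided $\pi\gamma\eps\le1$. Comparing this with \eqref{example} for small $\eps$ shows that $\gamma\le2/\pi$, so the proviso always holds. It remains to prove that, for each fixed separated $m\times m$ matrix $B$ with $m\ge2$,
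\begin{equation}\label{converse}
\vt^*(\eps)\le\frac{\pi\|B\|_*}{m\log m}\,\eps+O_B(\eps^{3/2})\qquad(\eps\to0).
\end{equation}

Take $R$ as in \eqref{R}. As $R+\ii B$ is psd, there are $z^1,\dots,z^m\in\mathbb C^m$ with $R_{ab}+\ii B_{ab}=\sum_j\overline{z^j_a}z^j_b$. Let $\zeta=\pm\sqrt m\,z^j$, with the sign and $j$ uniform and independent. Then $\E\zeta=0$ and $\E\overline{\zeta_a}\zeta_b=R_{ab}+\ii B_{ab}$. For small $\eps$, the functions
\[
h_a(x)=1+2\sqrt{\pi\eps}\,\re\big(\zeta_ae^{-2\pi\ii x}\big)\qquad(a\in[m])
\]
are positive random densities on $[0,1]$. They satisfy $\E h_a\equiv1$, $\hat h_a(1)=\sqrt{\pi\eps}\,\zeta_a$, and $\hat h_a(j)=0$ for $j\ge2$.

Write $\beta(f,g)=\iint\sgn(y-x)f(x)g(y)\,dx\,dy$. In $\E\beta(h_a,h_b)$ the linear part of $\sgn(y-x)=2(y-x)+\psi(y-x)$ contributes nothing, since $\E h_a\equiv\E h_b\equiv1$. So \eqref{saw} gives
\begin{equation}\label{onebias}
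\E\beta(h_a,h_b)=2\eps B_{ab}.
\end{equation}
From $(1+s)\log(1+s)=s+s^2/2+O(|s|^3)$ we get $\E D(h_a)=\pi\eps R_{aa}+O_B(\eps^{3/2})$, whence
\begin{equation}\label{onecost}
\eta:=\frac1m\sum_a\E D(h_a)=\frac{\pi\eps\|B\|_*}{m}+O_B(\eps^{3/2}).
\end{equation}

We iterate this along a tree. Let $n=m^r$, and identify $[n]$ with the words of length $r$ over $[m]$. To each word $w$ of length less than $r$ attach an independent copy $(h^w_a)_{a\in[m]}$ of $(h_a)_{a\in[m]}$. Starting from $f_\varnothing\equiv1$, define positive random densities by
\[
f_{wa}(x)=f_w(x)\,h^w_a(F_w(x)),\qquad\text{where }F_w(x)=\int_0^xf_w .
\]
Averaging $f_{wa}$ over the copy attached to $w$ returns $f_w$. Given all the copies, choose points $X_u$ ($u\in[m]^r$) independently with densities $f_u$, and let $\gs(u)$ be the rank of $X_u$ among them.

Suppose $u,v$ begin with $wa$ and $wb$ respectively, where $a\ne b$. Given the copies attached to words no longer than $w$, the densities $f_u,f_v$ are independent, with means $f_{wa},f_{wb}$. The increasing change of variable $F_w$ and \eqref{onebias} now give
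\[
\E\sgn(\gs(v)-\gs(u))=\E\beta(f_{wa},f_{wb})=\E\beta(h^w_a,h^w_b)=2\eps B_{ab}.
\]
Since $B$ is separated, $\gs$ satisfies \eqref{hyp} for some tournament $T$.

The same change of variable shows that
\[
\E D(f_{wa})=\E\int f_{wa}\log f_w+\E D(h^w_a)=\E D(f_w)+\E D(h_a),
\]
so $\sum_u\E D(f_u)=nr\eta$. By data processing and convexity,
\[
\log n!-H(\gs)\le D\big((X_u)_u\big)\le\sum_u\E D(f_u)=\frac{\eta}{\log m}\,n\log n .
\]
Letting $r\to\infty$ gives $\vt^*(\eps)\le\eta/\log m$, which by \eqref{onecost} is \eqref{converse}.
\end{proof}

\end{document}
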